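\documentclass[11pt,oneside]{article}
\usepackage{palatino}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Exp}{\mathrm{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\ub}{\underline{\beta}}
\newcommand{\ob}{\overline{\beta}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tq}{\tilde{q}}

\begin{document}
\title{\LARGE\bf The Exact Discount Threshold for Heterogeneous Learning Dynamics in Zero-sum Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the discount factors $\gamma$ for which heterogeneous best-response-type learning is guaranteed to converge in two-agent zero-sum stochastic games. Arslantas, Yuceel, Yalin and Sayin proved convergence (approximate, under exploration) for $\gamma<d/2$, where $d\in(0,1]$ is the limiting ratio of the agents' fast step sizes. We show that $d$ is irrelevant and need not exist. What matters is the lower limit $\rho\in[0,1]$ of the ratio of the smaller slow step size to the larger. Best-responding agents are guaranteed to learn the equilibrium values if and only if $\gamma\le(1+\rho)/2$. Above this threshold, both agents can overestimate their values forever in a game with two states and two actions. Below it, we also bound the error caused by exploration, with the optimal constant when $\rho=1$. Finally, approximate convergence holds for every $\gamma<1$ and every $\rho$ if at least one agent explores and the slow step sizes are power laws with exponents below one.
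\end{abstract}

\section{Introduction}

Several uncoupled variants of fictitious play and Q-learning are known to reach equilibrium in zero-sum stochastic games \citep{Sayin21,SPO22,Chen23,Donmez26}. These guarantees give both agents the same step sizes, although competitors have no reason to agree on them. \citet{AYYS23} introduced a family of dynamics in which the agents may differ in their step sizes, exploration, observations and knowledge of the model. Their main theorem requires $\gamma<d/2$, and so it only covers effective horizons $1/(1-\gamma)$ shorter than two stages. We ask how much of this restriction is real.

\textbf{Motivating Example.}
Suppose that two agents can keep a relationship going only while one pays the other. The relationship is worth nothing, since either can refuse to pay. Still, an agent who overvalues it will agree to pay, and the payments raise the other agent's valuation. Under a common learning rate, the total overvaluation decays. If each agent learns faster while being paid than while paying, then it may persist, somewhat like the speculative premium of \citet{HK78}. This mechanism turns out to determine the threshold.

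\textbf{Challenges.}
Each agent estimates its own continuation payoffs, so the stage games are not zero-sum. Earlier analyses use a Lyapunov function to bound the agents' errors in these games at every instant, which costs a factor $1/d$. We bound only time averages of the errors. This costs nothing, and it suffices because the value estimates are themselves averages. The remaining difficulty is that the two agents average with different weights.

\textbf{Contributions.}
We prove the following for the algorithm family of \citet{AYYS23}, without modifying it.
\begin{itemize}
\item \textit{Convergence up to the threshold.} Theorem \ref{thm:main} covers $\gamma<(1+\rho)/2$, and also equality for best-responding agents. This includes every $\gamma<1/2$, and every $\gamma<1$ when the slow step sizes are asymptotically equal. The fast step sizes may have different orders of magnitude. Where the earlier theorem applies, our error bound is at most half of its bound.
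\item \textit{Failure beyond the threshold.} Theorem \ref{thm:counter} gives a counterexample for every $\gamma>(1+\rho)/2$. It has $d=1$, works for every tie-breaking rule, and persists under small exploration and payoff-based learning. Hence the restriction on $\gamma$ cannot simply be dropped.
\item \textit{All discount factors for slowly decaying step sizes.} Theorem \ref{thm:slow} removes the restriction when some agent explores and each agent's slow step size satisfies $t\beta_t^i\uparrow\infty$.
\end{itemize}

\textbf{Related Works.}
The two-timescale approach was developed by \citet{Leslie20}, \citet{SPO22} and \citet{Sayin21}. Besides \citet{AYYS23}, the closest work is \citet{SC22}. They study a belief-based variant that updates global Q-functions. They prove convergence of beliefs and Q-functions for $\gamma\le d\rho$ when both ratios have positive limits, and they leave non-convergent ratios open. Our lower bound on the value estimates follows the one-sided argument of these two papers. Asymmetry between agents has also been studied for policy gradient methods \citep{DFG20} and for online learning in matrix games \citep{BD26}.

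We borrow several other ideas. The envelope identity for best-response dynamics appears in \citet{Harris98} and \citet{HS06}, and its smooth counterpart underlies the consistency of smoothed fictitious play \citep{FL95}. Controlling value estimates through weighted regret is central to V-learning \citep{Jin21}, where the agents share their weights. Theorem \ref{thm:slow} uses the balance of flows along a single trajectory, which is also what stabilizes on-policy temporal-difference learning \citep{TVR97}.

\textbf{Organization.}
Sections \ref{sec:game} and \ref{sec:dyn} describe the games and the dynamics. Section \ref{sec:main} contains the results, Section \ref{sec:ex} gives examples, and Section \ref{sec:conc} concludes. The appendices collect elementary tools and prove two lemmas.

\textbf{Notation.}
The opponent of agent $i\in\{1,2\}$ is $j$. The simplex over $A^i$ is $\Delta^i$, and actions are identified with its vertices. We write $\max q$ for the largest entry of $q$ and $\|\cdot\|$ for the largest absolute entry.

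\section{Game Formulation}\label{sec:game}

A zero-sum stochastic game (ZSSG) has a finite state set $S$, finite action sets $A^i$, rewards with $r^1(s,a)+r^2(s,a)=0$ for every action profile $a$, a transition kernel $p(s'|s,a)$, and a discount factor $\gamma\in[0,1)$. Agent $i$ maximizes $\Exp[\sum_k\gamma^kr^i(s_k,a_k)]$. For $v\in\mathbb{R}^S$, write $Pv(s,a):=\sum_{s'}p(s'|s,a)v(s')$.

By \citet{Shapley53}, there are unique equilibrium values $v_*^1=-v_*^2$. They satisfy
\begin{equation}\label{eq:shapley}
v_*^i(s)=\min_{\pi\in\Delta^j}\max\big(Q_*^i(s)\pi\big),\qquad Q_*^i:=r^i+\gamma Pv_*^i,
\end{equation}
where $Q_*^i(s)$ is viewed as a matrix with rows indexed by $A^i$. A pair of stationary strategies is an \emph{$\epsilon$-equilibrium} if no agent can gain more than $\epsilon$ by deviating, from any initial state.

\section{A Family of Learning Dynamics}\label{sec:dyn}

We recall Algorithm Family 2 of \citet{AYYS23}. Agent $i$ has a temperature $\tau^i\ge0$, fast step sizes $\alpha_t^i$ and slow step sizes $\beta_t^i$. At each stage it observes the opponent's action with probability $\theta^i$, independently of everything else. We set $\theta^i=0$ for an agent that does not know the model. The choice $\tau^i=0$ requires $\theta^i=1$.

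We index stages by $k\ge0$ and visits to a state by $t\ge0$. Let $n_k(s)$ be the number of visits to $s$ before stage $k$, and let $k_t=k_t(s)$ be the stage of visit $t$. At that visit, agent $i$ holds a local Q-function $q_t^i(s)\in\mathbb{R}^{A^i}$ and a value estimate $v_t^i(s)$. The initial values are arbitrary. Put
\[
V_k^i(s):=v^i_{n_k(s)}(s),\qquad Q_t^i(s,a):=r^i(s,a)+\gamma PV^i_{k_t}(s,a).
\]
We omit $s$ when it is fixed. At stage $k=k_t$, agent $i$ proceeds as follows.
\begin{enumerate}
\item It plays $a_t^i\sim\mu_t^i$. If $\tau^i=0$, then $\mu_t^i$ is an action maximizing $q_t^i$, with ties broken arbitrarily. Otherwise $\mu_t^i(a)\propto\exp(q_t^i(a)/\tau^i)$.
\item If it observes $a_t^j$, it sets $q_{t+1}^i=q_t^i+\alpha_t^i(Q_t^ia_t^j-q_t^i)$. Otherwise it changes only the entry $a=a_t^i$, using its realized reward $r_k^i$:
\[
q_{t+1}^i(a)=q_t^i(a)+\min\{1,\alpha_t^i/\mu_t^i(a)\}\big(r_k^i+\gamma V_k^i(s_{k+1})-q_t^i(a)\big).
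\]
\item It sets $v_{t+1}^i=v_t^i+\beta_t^i(g_t^i-v_t^i)$, where $g_t^i:=(\mu_t^i)^Tq_t^i$.
\end{enumerate}

Let $\mathcal{F}_k$ contain the history up to $s_k$ and the tie-breaking at stage $k$. Given $\mathcal{F}_k$, the two actions are independent. All updates are convex combinations, so all estimates are bounded by $\max_i\max\{\|q_0^i\|,\|v_0^i\|,\|r^i\|/(1-\gamma)\}$. If $\tau^i>0$, the entries of $\mu_t^i$ are therefore bounded away from zero, and the truncation in step 2 is inactive once $\alpha_t^i$ is below a deterministic constant. From then on,
\begin{equation}\label{eq:q}
q_{t+1}^i=q_t^i+\alpha_t^i\big(Q_t^i\mu_t^j-q_t^i+\omega_t^i\big),
\end{equation}
where $\omega_t^i$ is a bounded martingale difference for $(\mathcal{F}_{k_t})_t$. It vanishes if $\tau^1=\tau^2=0$.

\section{Convergence Results}\label{sec:main}

Let $\ua_t$ and $\oa_t$ be the smaller and the larger of $\alpha_t^1,\alpha_t^2$, and define $\ub_t,\ob_t$ likewise.

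\begin{assumption}\label{a:step}
The four step size sequences lie in $(0,1)$, are non-increasing, tend to zero and have infinite sums. If $\tau^1+\tau^2>0$, then $\sum_t\oa_t^2<\infty$.
\end{assumption}

\begin{assumption}\label{a:scale}
For each $c\in(0,1)$ there is $\delta>0$ such that $\ob_{\lceil ct\rceil}/\ua_t=O(t^{-\delta})$.
\end{assumption}

Draw an edge $s\to s'$ if, for all actions of the agents with $\tau^i=0$, there are actions of the remaining agents such that $p(s'|s,a)>0$.

\begin{assumption}\label{a:graph}
This directed graph on $S$ is strongly connected.
\end{assumption}

\begin{remark}
The hypotheses of \citet[Theorem 2]{AYYS23} imply ours. Their Assumption 3 gives $\beta^i_{\lceil ct\rceil}/\alpha_t^i\le\lambda$ as soon as $t$ exceeds a polynomial in $1/\lambda$, so this ratio is $O(t^{-\delta})$. They also assume $\alpha_t^1/\alpha_t^2\to d\in(0,1]$, which gives the conditions involving both agents. We do not need that limit.
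\end{remark}

There is $p_*>0$ such that each edge out of the current state is followed with conditional probability at least $p_*$. We can therefore fix $\nu>0$, for instance $p_*^{|S|}/(2|S|)$, with
\begin{equation}\label{eq:nu}
\Pr\big(s\in\{s_k,\dots,s_{k+|S|-1}\}\mid\mathcal{F}_k\big)\ge2|S|\nu\quad\text{for all }s,k.
\end{equation}

We measure the cost of exploration by
\[
\xi^i:=\tau^i\,W\big((|A^i|-1)/\eu\big)\le\tau^i\log|A^i|,\qquad\xi:=\xi^1+\xi^2,\qquad\eta^i:=\frac{\xi^i}{1-\gamma},
\]
where $W$ is the inverse of $w\mapsto w\eu^w$ on $[0,\infty)$. Indeed,
\begin{equation}\label{eq:soft}
0\le\max q_t^i-g_t^i\le\xi^i.
\end{equation}
For $\tau^i>0$ this is a maximization familiar from logit pricing. Let $w=\xi^i/\tau^i$, and let $\tau^iz_a\ge0$ be the gaps between one maximal entry of $q_t^i$ and the other $|A^i|-1$ entries. The upper bound in \eqref{eq:soft} says $\sum_a(z_a-w)\eu^{-z_a}\le w$, and this follows from $(z-w)\eu^{-z}\le\eu^{-w-1}$.

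We say that the value estimates have \emph{error at most $\mathcal{E}$} if, almost surely, for all $i$ and $s$,
\begin{equation}\label{eq:error}
-\eta^i\le\liminf_{t\to\infty}\big(v_t^i(s)-v_*^i(s)\big)\le\limsup_{t\to\infty}\big(v_t^i(s)-v_*^i(s)\big)\le\mathcal{E}-\eta^i.
\end{equation}

Finally, $v_t^i$ gives the past target $g_l^i$ the weight $w_{l,t}^i:=\beta_l^i\prod_{l<m<t}(1-\beta_m^i)$. The sum of these weights over $l<t$ is at most one and tends to one. We measure the mismatch between the agents by
\[
\kappa_t:=\sum_{l<t}\max\{w_{l,t}^1,w_{l,t}^2\},\qquad\kappa:=\limsup_{t\to\infty}\kappa_t,\qquad\rho:=\liminf_{t\to\infty}\ub_t/\ob_t.
\]
The next lemma is proved in Appendix \ref{app:lem}.

\begin{lemma}\label{lem:kappa}
Under Assumption \ref{a:step}, $1\le\kappa\le2/(1+\rho)$. If $\beta_t^1/\beta_t^2\to\rho\in(0,1)$, then $\kappa=1+(1-\rho)\rho^{\rho/(1-\rho)}$.
\end{lemma}

\subsection{Heterogeneous Learning in the Stage Games}

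Define the shifted errors
\[
e_k^i(s):=V_k^i(s)-v_*^i(s)+\eta^i,\qquad D_k:=e_k^1+e_k^2,\qquad\tg_t^i(s):=g_t^i(s)-v_*^i(s)+\eta^i.
\]
The following lemma adapts arguments of \citet{Sayin21}, \citet{SC22} and \citet{AYYS23}. Its proof is also in Appendix \ref{app:lem}.

\begin{lemma}\label{lem:basic}
Under Assumptions \ref{a:step}--\ref{a:graph}, the following hold almost surely for all $i$ and $s$.
\begin{enumerate}
\item[(i)] For all large $k$, the $\ell_k:=\lceil\log^2k\rceil$ stages starting at $k$ contain at least $\nu\ell_k$ visits to $s$. In particular, $\liminf_kn_k(s)/k\ge\nu$.
\item[(ii)] $\|Q_{t+1}^i-Q_t^i\|=o(\ua_t)$ and $\|q_t^i-Q_t^i\pi_t^j\|\to0$, where $\pi_{t+1}^j=\pi_t^j+\alpha_t^i(a_t^j-\pi_t^j)$ and $\pi_0^j\in\Delta^j$.
\item[(iii)] $\liminf_ke_k^i(s)\ge0$ and $\tg_t^i(s)\ge\gamma\min_aPe^i_{k_t}(s,a)-o(1)\ge-o(1)$.
\end{enumerate}
\end{lemma}

For the upper bound, fix $s$, put $\bar Q_t:=Q_t^1+(Q_t^2)^T$, and define
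\[
x_t:=g_t^1+g_t^2-b_t,\qquad
b_t:=\begin{cases}\max\bar Q_t&\text{if }\tau^1=\tau^2=0,\\(\mu_t^1)^T\bar Q_t\mu_t^2&\text{otherwise.}\end{cases}
\]
Thus $x_t$ is the amount by which the agents jointly expect more than the stage game offers. We show that it is non-positive on average, whatever the ratio of the fast step sizes.

\begin{proposition}\label{prop:avg}
Under Assumptions \ref{a:step}--\ref{a:graph}, almost surely, for every $\epsilon>0$ there is $C<\infty$ with
\begin{equation}\label{eq:interval}
\sum_{t=m}^{n-1}x_t\le\epsilon(n-m)+C/\ua_n\quad\text{for all }0\le m<n.
\end{equation}
Consequently, if $u_{l,t}$ denotes $w_{l,t}^1$, $w_{l,t}^2$ or their maximum, then
\begin{equation}\label{eq:weighted}
\limsup_{t\to\infty}\sum_{l<t}u_{l,t}x_l\le0.
\end{equation}
\end{proposition}

The plan is to cut time into blocks that are long, yet short on the timescale of either agent. On a block we rescale each local Q-function by its owner's step size, so that the ratio of the step sizes disappears. The sum of $x_t$ over the block is then controlled by terms that telescope.

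\begin{proof}
Let $f_t^i:=\max q_t^i$ if $\tau^i=0$, and $f_t^i:=\tau^i\log\sum_a\exp(q_t^i(a)/\tau^i)$ otherwise. Define blocks $[m_h,m_{h+1})$ by $m_0=0$ and $m_{h+1}=m_h+L_h$, where $L_h:=\lceil\oa_{m_h}^{-1/2}\rceil$. Then
\[
L_h\to\infty,\qquad L_h\oa_{m_h}\to0,\qquad L_h\le2/\alpha^i_{m_h}.
\]
By \eqref{eq:q} and Lemma \ref{lem:basic}(ii), $q_t^i$, $Q_t^i$ and $g_t^i$ vary by $o(1)$ within a block. So does $\mu_t^i$ if $\tau^i>0$.

If there is noise, Assumption \ref{a:step} gives $t\oa_t^2\to0$, so $L_h\ge h^{1/4}$ eventually. By Fact (F3) of Appendix \ref{app:pre}, the partial sums of $\omega_t^i$ within block $h$ are almost surely $o(L_h)$, uniformly over the block. Fix such a sample path, and consider the bounded sequence
\[
E_h:=\frac1{L_h}\Bigg(\sum_{t=m_h}^{m_{h+1}-1}x_t+\sum_{i=1}^2\frac{f^i_{m_{h+1}}-f^i_{m_h}}{\alpha^i_{m_h}}\Bigg).
\]

\textit{Step 1.} We claim that $\limsup E_h\le0$ along any subsequence on which $\alpha^i_{m_{h+1}}/\alpha^i_{m_h}\to1$ for both $i$. It suffices to prove this along a further subsequence. Write $m=m_h$ and $L=L_h$. By compactness and the Arzel\`a--Ascoli theorem, we may assume that $Q_m^i\to R^i$, $q_m^i\to q^i$, $g_m^i\to g^i$, and
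\[
\frac1L\sum_{l<\lfloor uL\rfloor}\mu^i_{m+l}\to X^i(u)\quad\text{uniformly in }u\in[0,1].
\]
Here $X^i$ is Lipschitz and $\dot X^i\in\Delta^i$ almost everywhere. Summing \eqref{eq:q} gives, uniformly in $u$,
\begin{equation}\label{eq:blow}
\frac{q^i_{m+\lfloor uL\rfloor}-q_m^i}{L\alpha_m^i}\to R^iX^j(u)-uq^i.
\end{equation}
We next show that
\begin{equation}\label{eq:envelope}
\frac{f^i_{m+L}-f_m^i}{L\alpha_m^i}\to\int_0^1(\dot X^i)^TR^i\dot X^j\,du-g^i.
\end{equation}
If $\tau^i>0$, then $f^i_t$ is a smooth function of $q^i_t$ with gradient $\mu_t^i$, and $\dot X^i$ is the constant $\lim\mu_m^i$. So \eqref{eq:envelope} follows from \eqref{eq:blow} by Taylor's formula.

If $\tau^i=0$, we may also assume that $(q_m^i(a)-f_m^i)/(L\alpha_m^i)\to c_a\in[-\infty,0]$ for each $a$. Then $\max_ac_a=0$, and $q^i(a)=g^i$ whenever $c_a$ is finite. By \eqref{eq:blow}, uniformly in $u$,
\[
\frac{q^i_{m+\lfloor uL\rfloor}(a)-f_m^i}{L\alpha_m^i}\to y_a(u):=c_a+(R^iX^j(u))(a)-ug^i.
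\]
The function $\phi:=\max_ay_a$ is Lipschitz, $\phi(0)=0$, and the left side of \eqref{eq:envelope} tends to $\phi(1)$. Take $u\in(0,1)$ at which $\phi,X^1,X^2$ are differentiable. If $y_a(u)<\phi(u)$, then for large $h$ the action $a$ is not played in a fixed neighborhood of $u$, so $\dot X^i(u)(a)=0$. If $y_a(u)=\phi(u)$, then $u$ minimizes $\phi-y_a$, so $\dot\phi(u)=\dot y_a(u)$. Hence $\dot\phi=(\dot X^i)^TR^i\dot X^j-g^i$ almost everywhere, which proves \eqref{eq:envelope}.

Adding \eqref{eq:envelope} for the two agents gives
\[
E_h=\int_0^1(\dot X^1)^T\big(R^1+(R^2)^T\big)\dot X^2\,du-\frac1L\sum_{l<L}b_{m+l}+o(1).
\]
If $\tau^1=\tau^2=0$, the average of $b$ tends to $\max(R^1+(R^2)^T)$, which dominates the integral. Otherwise one agent's strategy is asymptotically constant on the block, and the average of $b$ tends to the integral. This proves the claim.

\textit{Step 2.} By Step 1, for each $\epsilon>0$ there are $\sigma\in(0,1)$ and $h_0$ such that $E_h\le\epsilon$ whenever $h\ge h_0$ and $\alpha^i_{m_{h+1}}\ge\sigma\alpha^i_{m_h}$ for both $i$. Along the blocks where the last inequality fails for agent $i$, the numbers $1/\alpha^i_{m_h}$ grow at least geometrically. Since $L_h\le2/\alpha^i_{m_h}$, those that start before $n$ have total length at most $2/((1-\sigma)\ua_n)$.

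The interval $[m,n)$ consists of consecutive complete blocks and at most two partial blocks, each of length at most $2/\ua_n$. By Fact (F2), the terms involving $f^i$ sum to $O(1/\ua_n)$ over the complete blocks. As $x_t$ and $E_h$ are bounded, \eqref{eq:interval} follows.

\textit{Step 3.} Put $u_{t,t}:=0$. For $y>0$, the set $\{l<t:u_{l,t}>y\}$ is a union of maximal intervals $[m,n)$, and $n$ is a right endpoint exactly when $u_{n,t}\le y<u_{n-1,t}$. Apply \eqref{eq:interval} to these intervals and integrate over $y$:
\begin{equation}\label{eq:layer}
\sum_{l<t}u_{l,t}x_l\le2\epsilon+C\sum_{n=1}^t\frac{(u_{n-1,t}-u_{n,t})_+}{\ua_n}.
\end{equation}
For each of the three choices of $u$, the last sum is at most
\[
\sum_{i=1}^2\Bigg(\frac{\beta^i_{t-1}}{\ua_t}+\sum_{n=1}^{t-1}\frac{\beta^i_{n-1}-\beta_n^i}{\ua_n}\prod_{n<m<t}(1-\beta_m^i)\Bigg).
\]
The series $\sum_n(\beta^i_{n-1}-\beta^i_n)/\ua_n$ converges, because the terms with $2^h<n\le2^{h+1}$ contribute at most $\ob_{2^h}/\ua_{2^{h+1}}=O(2^{-\delta h})$. Each product tends to zero as $t\to\infty$, and so does $\beta^i_{t-1}/\ua_t$. By dominated convergence, the last sum in \eqref{eq:layer} tends to zero. Letting $\epsilon\to0$ gives \eqref{eq:weighted}.
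\end{proof}

\subsection{Convergent Heterogeneous Learning up to the Threshold}

\begin{theorem}\label{thm:main}
Suppose that the agents follow the dynamics of Section \ref{sec:dyn} in a ZSSG, and that Assumptions \ref{a:step}--\ref{a:graph} hold.
\begin{enumerate}
\item[(i)] If $\gamma\kappa<1$, and in particular if $\gamma<(1+\rho)/2$, then the value estimates have error at most
\[
\mathcal{E}=\frac{\xi}{1-\gamma\kappa}.
\]
\item[(ii)] Let $\tau^1=\tau^2=0$. If $\gamma\kappa\le1$, and in particular if $\gamma\le(1+\rho)/2$, then $v_t^i(s)\to v_*^i(s)$ almost surely for all $i$ and $s$.
\end{enumerate}
\end{theorem}

The idea is that the shifted targets $\tg^i$ are asymptotically non-negative. We may therefore replace both agents' weights by their maximum, at the price of a factor $\kappa$, and then use Proposition \ref{prop:avg}.

\begin{proof}
The lower bound in \eqref{eq:error} is Lemma \ref{lem:basic}(iii). Let
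\[
M:=\max_s\limsup_kD_k(s)\ge0,\qquad\bar e:=\max_{i,s}\limsup_ke_k^i(s).
\]
The upper bound in \eqref{eq:error} says that $\bar e\le\mathcal{E}$. Fix $s$. The value update gives
\begin{equation}\label{eq:unroll}
e^i_{k_t}(s)=\sum_{l<t}w_{l,t}^i\tg_l^i+o(1).
\end{equation}
Since the game is zero-sum, $\bar Q_l=\gamma PD_{k_l}-\gamma\xi/(1-\gamma)$. Therefore
\begin{equation}\label{eq:sum}
\tg_l^1+\tg_l^2\le x_l+\gamma\max_aPD_{k_l}(s,a)+\xi\le x_l+\gamma M+\xi+o(1).
\end{equation}
Terms that are $o(1)$ in $l$ contribute $o(1)$ to the weighted sums, because $w^i_{l,t}\to0$ for each fixed $l$.

As $\tg_l^j\ge-o(1)$, we may bound $\tg_l^i$ in \eqref{eq:unroll} by $\tg_l^1+\tg_l^2+o(1)$. Then \eqref{eq:sum} and \eqref{eq:weighted} give, for every $\gamma<1$,
\begin{equation}\label{eq:ebar}
\bar e\le\gamma M+\xi.
\end{equation}
With $u_{l,t}:=\max_iw_{l,t}^i$, the same facts give
\[
D_{k_t}(s)\le\sum_{l<t}u_{l,t}(\tg_l^1+\tg_l^2)+o(1)\le\kappa(\gamma M+\xi)+o(1).
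\]
Hence $M\le\kappa(\gamma M+\xi)$. If $\gamma\kappa<1$, then $\gamma M+\xi\le\xi/(1-\gamma\kappa)$, and \eqref{eq:ebar} proves (i).

For (ii), we have $\xi=0$, and only the case $\gamma\kappa=1$ remains. Then $\kappa>1$ and $\gamma\ge1/2$. Choose an edge $s\to s'$, so that $p(s'|s,a)\ge p_*$ for all $a$, and put $\delta_l:=M-D_{k_l}(s')\ge-o(1)$. Applying \eqref{eq:ebar} to agent $j$ gives $e^i_{k_l}(s')\ge(1-\gamma)M-\delta_l-o(1)$. Lemma \ref{lem:basic}(iii) and \eqref{eq:sum} now yield
\[
\tg_l^i\ge\gamma p_*\big((1-\gamma)M-\delta_l\big)-o(1),\qquad\tg_l^1+\tg_l^2\le x_l+\gamma M-\gamma p_*\delta_l+o(1).
\]
Insert these bounds into
\[
\sum_iw^i_{l,t}\tg_l^i=u_{l,t}(\tg_l^1+\tg_l^2)-\sum_i(u_{l,t}-w^i_{l,t})\tg_l^i.
\]
The coefficient of $\delta_l$ is $-\gamma p_*\min_iw^i_{l,t}\le0$. Summing over $l$ thus gives
\[
D_{k_t}(s)\le\gamma M\big[\kappa_t-2p_*(1-\gamma)(\kappa_t-1)\big]+o(1).
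\]
The bracket is non-decreasing in $\kappa_t$, because $2p_*(1-\gamma)\le1$. It follows that $M\le M[1-2\gamma p_*(1-\gamma)(\kappa-1)]$. So $M=0$, and $\bar e=0$ by \eqref{eq:ebar}.
\end{proof}

\begin{remark}
For $\gamma<d/2$, \citet[Theorem 2]{AYYS23} bound $\limsup_t|v_t^i-v_*^i|$ by
\[
\frac{2d+2\gamma-3\gamma d}{(1-\gamma)(d-2\gamma)}\sum_{l=1}^2\tau^l\log|A^l|.
\]
The numerator is at least $2d(1-\gamma)$, so this is at least $2\xi/(1-2\gamma)$. Theorem \ref{thm:main} gives at most $\xi/(1-2\gamma)$. Their other conclusion, $\|q_t^i-Q_t^i\pi_t^j\|\to0$, holds for every $\gamma<1$ by Lemma \ref{lem:basic}.
\end{remark}

Accurate values also give near-equilibrium strategies.

\begin{corollary}\label{cor:strat}
At each state, let $\bar\pi^j_{t+1}=\bar\pi_t^j+\beta_t^i(\pi_t^j-\bar\pi_t^j)$ with $\bar\pi_0^j\in\Delta^j$. Suppose that Assumptions \ref{a:step}--\ref{a:graph} hold and that the value estimates have error at most $\mathcal{E}$. Then, almost surely, the averages $(\bar\pi^1,\bar\pi^2)$ at stage $k$ form a $(2\mathcal{E}/(1-\gamma)+o(1))$-equilibrium.
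\end{corollary}

\begin{proof}
Lemma \ref{lem:basic} gives $Q_*^i\le Q_t^i+\gamma\eta^i+o(1)$, and with \eqref{eq:soft} it gives $\max(Q_*^i\pi_t^j)\le g_t^i+\eta^i+o(1)$. Averaging with the weights $w^i$ and using convexity,
\[
\max(Q_*^i\bar\pi_t^j)\le v_t^i+\eta^i+o(1)\le v_*^i+\mathcal{E}+o(1)
\]
at every state. Iterating the Bellman operator shows that agent $i$ can earn at most $v_*^i+\mathcal{E}/(1-\gamma)+o(1)$ against $\bar\pi^j$. This holds for both agents, and the game is zero-sum.
\end{proof}

\subsection{Non-convergent Heterogeneous Learning beyond the Threshold}

\begin{theorem}\label{thm:counter}
Let $\rho\in(0,1)$ and $(1+\rho)/2<\gamma<1$. There is a ZSSG with two states, two actions per agent, rewards in $\{-1,0,1\}$, positive transition probabilities and $v_*^1=v_*^2=0$, together with a state $s^1$, initial estimates and a constant $\tau_0>0$, such that the following holds.

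For all $\tau^1,\tau^2\in[0,\tau_0]$, all admissible $\theta^1,\theta^2$ and all $\epsilon>0$, there are step sizes satisfying Assumptions \ref{a:step} and \ref{a:scale}, with
\[
\alpha_t^1=\alpha_t^2,\qquad\beta_t^i=\Theta(1/t),\qquad\ub_t/\ob_t=\rho,
\]
for which, with probability at least $1-\epsilon$,
\[
v_t^1(s^1)\ge1\quad\text{and}\quad v_t^2(s^1)\ge1\qquad\text{for all }t.
\]
If $\tau^1=\tau^2=0$, this holds with probability one under every tie-breaking rule.
\end{theorem}

We formalize the motivating example. The agents take turns having the larger slow step size. The payer stops paying when its valuation falls to about $1/\gamma$, and the roles then switch. The evolution over one turn is close to an affine map, which has a stable fixed point in the relevant region when $2\gamma-1>\rho$.

\begin{proof}
Put $\lambda:=2\gamma-1\in(\rho,1)$ and $B:=1/(1-\gamma)$. Unless stated otherwise, constants in $O(\cdot)$ depend only on $\gamma$ and $\rho$. We first take $T>0$ small in terms of $\gamma$ and $\rho$, and set $\tau_0:=T^4$. We then take an integer $N$ large in terms of all other parameters.

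\textit{The game.} Let $S=\{s^0,s^1\}$ and $A^1=A^2=\{1,2\}$. If both agents play $i$ at $s^1$, then agent $i$ receives $1$, agent $j$ receives $-1$, and the next state is $s^1$ with probability $1-T^2$. In every other case, at either state, the rewards are zero and the next state is $s^0$ with probability $1-T^2$. Agent $i$ avoids negative rewards by always playing $i$, so $v_*^1=v_*^2=0$.

\textit{The step sizes.} Let $\alpha_t^1=\alpha_t^2=\alpha_t:=(t+N)^{-2/3}$. Split the indices $t$ into consecutive rounds $h=0,1,\dots$ of lengths $\lceil N\rho^{-h}\rceil$. Agent 1 is \emph{quick} in even rounds and agent 2 in odd rounds. In round $h$, the quick agent uses $\beta_t=T\rho^h/N$ and the other uses $T\rho^{h+1}/N$. Both sequences are non-increasing and of order $1/t$, so the assumptions hold.

Assign the duration $\rho^h/N$ to each visit in round $h$. A round then has duration between $1$ and $1+1/N$. On a stretch of round $h$ of duration at least $T$, the sum of the $\alpha_t$ is at least a constant times $T(N\rho^{-h})^{1/3}$. For large $N$ we thus have $1/N\le T^2$, $\alpha_0\le1/2$, and
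\begin{equation}\label{eq:forget}
\prod_t(1-\alpha_t)\le T^3\quad\text{over every such stretch}.
\end{equation}

\textit{The initial estimates.} Consider the affine map
\[
\Phi(x,y):=\big(y+\rho\lambda x-\rho(1-x),\ \lambda(1-x)\big).
\]
Its fixed point is
\[
x_*=\frac{\lambda-\rho}{(1+\lambda)(1-\rho)}\in(0,1),\qquad y_*=\lambda(1-x_*)\in(0,1).
\]
Its linear part has determinant $\lambda\in(0,1)$ and trace $\rho(1+\lambda)\in(0,1+\lambda)$, so both eigenvalues lie in the open unit disc. Hence $\Phi$ is a strict contraction in some norm. Fix $c>0$ and a closed ball $\mathcal{B}\subset[2c,1-2c]^2$ of this norm, centered at $(x_*,y_*)$ and of positive radius. Then $\Phi(\mathcal{B})$ has positive distance from the complement of $\mathcal{B}$.

Define
\[
z_t^i:=\big(\gamma v_t^i(s^1)-1\big)/T.
\]
Start with $(z_0^1,z_0^2)=(x_*,y_*)$, with $q_0^i(s^1)=(0,1)$ for both agents, and with all estimates at $s^0$ equal to zero. Since $1/\gamma<B$, all estimates are bounded by $B$ when $T$ is small.

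\textit{Removing the noise.} For large $N$, \eqref{eq:q} holds from $t=0$, and $\omega_t^i$ has a bound independent of $N$. At each state define $\tq_0^i=q_0^i$ and
\[
\tq_{t+1}^i=(1-\alpha_t)\tq_t^i+\alpha_tQ_t^i\mu_t^j,
\]
where $Q_t^i$ and $\mu_t^j$ come from the actual dynamics. Summation by parts gives $\|q_t^i-\tq_t^i\|\le2\sup_n\|\sum_{l<n}\alpha_l\omega_l^i\|$. Since $\sum_t\alpha_t^2\to0$ as $N\to\infty$, Doob's inequality shows that, for large $N$,
\[
\|q_t^i(s)-\tq_t^i(s)\|\le T^4\quad\text{for all }i,s,t
\]
with probability at least $1-\epsilon$. If $\tau^1=\tau^2=0$, then $q=\tq$. We work on this event, and the rest of the argument is deterministic.

By \eqref{eq:soft}, $g_t^i=\max\tq_t^i+O(T^4)$. Also, an action that is worse by at least $T^3$ under $\tq^i_t$ has probability at most $\exp(-1/(2T))\le T^3$.

At $s^0$, the bounds $|v_t^i|\le2B^2T^2$ and $\|\tq_t^i\|\le2\gamma B^2T^2+BT^2$ hold by induction. Indeed, the first bounds the entries of $Q_t^i(s^0)$ by $2\gamma B^2T^2+BT^2$, and the second gives $|g_t^i|\le\|\tq_t^i\|+T^4\le2B^2T^2$. Hence, at $s^1$,
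\begin{equation}\label{eq:stage}
Q_t^i(i,i)=2+Tz_t^i+O(T^2),\qquad Q_t^i(j,j)=Tz_t^i+O(T^2),
\end{equation}
and the off-diagonal entries are $O(T^2)$. From now on we consider only $s^1$.

\textit{Dynamics within a round.} Let $G_t^i:=\tq_t^i(i)-\tq_t^i(j)$. Say that agent $i$ \emph{insists} if $G_t^i\ge T^3$ and \emph{yields} if $G_t^i\le-T^3$. Say that it \emph{leads} if it insists and its opponent yields.

Consider a round that starts with $(z^1,z^2)\in[0,1]^2$, and measure time $u$ by the duration since its start. Per unit time, $z^i$ changes at rate $\gamma(g^i-v^i)$ if $i$ is quick, and at $\rho$ times this rate otherwise. These rates are bounded by $2B$, so $z^i=O(1)$ throughout the round. By \eqref{eq:forget} and \eqref{eq:stage}, $\tq^i(j)=O(T)$ for $u\ge T$. Therefore
\begin{equation}\label{eq:speed}
\gamma(g^i-v^i)=\gamma\max\{G^i,0\}-1+O(T)\qquad(u\ge T).
\end{equation}
Moreover, $G^i_{t+1}=(1-\alpha_t)G_t^i+\alpha_t\Gamma_t^i$, where by \eqref{eq:stage}
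\[
\Gamma_t^i=2\mu_t^j(i)(1+Tz_t^i)-Tz_t^i+O(T^2).
\]
So there is $K\ge1$, depending only on $\gamma$ and $\rho$, such that for either agent $i$:
\begin{enumerate}
\item[(a)] $\Gamma^i\ge-Tz^i-KT^2$ always;
\item[(b)] $\Gamma^i\le-Tz^i+KT^2$ if $j$ insists;
\item[(c)] $\Gamma^i=2+O(T)$ if $j$ yields.
\end{enumerate}
By (b) and (c), if $i$ leads and $z^j\ge2KT$, then $i$ also leads at the next visit. Once $i$ has led for a time $T$, \eqref{eq:forget} shows that \eqref{eq:speed} equals $\lambda+O(T)$ for $i$ and $-1+O(T)$ for $j$.

\textit{The induction.} We claim that every round, with quick agent $i$, starts with $j$ leading and with $(z^i,z^j)\in\mathcal{B}$. This holds in round $0$. Suppose that it holds in some round, and let $(x,y)$ be the starting value of $(z^i,z^j)$.

Agent $j$ leads until the first time $u_1$ at which $z^i<2KT$. Up to then,
\[
z^i=x-u+O(T),\qquad z^j=y+\rho\lambda u+O(T).
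\]
Thus $u_1=x+O(T)$. For small $T$, the interval $J:=[u_1,u_1+(12K+5)T]$ lies in $[c,1-c]$. On $J$ we have $z^i=O(T)$ and $z^j\ge c$. We show that $i$ leads at some time in $J$.

Suppose first that $G^i\ge1/2$ at some time in $J':=[u_1,u_1+(12K+3)T]$. Let $\Pi$ be the product of the factors $1-\alpha_t$ since that time. By (a), $G^i\ge\Pi/2-O(T^2)$ on the rest of $J$. By \eqref{eq:forget}, there is a first time in $J$ with $\Pi\le T^{3/2}$. Up to and including that time, $\Pi\ge T^{3/2}/2$, so $i$ insists. At that time, (b) applied to agent $j$ gives
\[
G^j\le2BT^{3/2}-(1-T^{3/2})(cT-KT^2)\le-T^3.
\]
Hence $i$ leads.

Suppose instead that $G^i<1/2$ throughout $J'$. By \eqref{eq:speed}, $z^i$ decreases on $J'$ at rate at least $1/3$. After a time $12KT$ we therefore have $z^i\le-2KT$, and (a) gives $\Gamma^i\ge KT^2$ on the rest of $J'$. After a further time $T$, \eqref{eq:forget} gives $G^i\ge-2BT^3+(1-T^3)KT^2\ge T^3$, so $i$ insists on the rest of $J'$. Then $\Gamma^j\le-cT+KT^2$ by (b), and after one more time $T$ agent $j$ yields. Again $i$ leads at a time in $J$.

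From that time on, $i$ leads as long as $z^j\ge2KT$. While it does,
\[
z^i=\lambda(u-x)+O(T),\qquad z^j=y+\rho\lambda x-\rho(u-x)+O(T).
\]
Within the round, the second expression is at least the first coordinate of $\Phi(x,y)$ minus $O(T)$, and hence at least $c$. So $i$ still leads at the start of the next round, in which $j$ is quick. At that moment $(z^j,z^i)=\Phi(x,y)+O(T)$, which lies in $\mathcal{B}$ for small $T$. This completes the induction.

Thus $z_t^i=O(1)$ for all $t$ and both agents. For small $T$, this gives $v_t^i(s^1)=1/\gamma+O(T)\ge1$.
\end{proof}

The two theorems together identify the threshold, including its boundary.

\begin{corollary}\label{cor:exact}
Let $\rho_0\in[0,1]$, $\gamma\in[0,1)$ and $\tau^1=\tau^2=0$. The value estimates converge almost surely to the equilibrium values for all games, initial estimates and step sizes satisfying Assumptions \ref{a:step}--\ref{a:graph} and $\rho\ge\rho_0$ if and only if
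\[
\gamma\le\frac{1+\rho_0}{2}.
\]
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{thm:main}(ii). If $\gamma>(1+\rho_0)/2$, apply Theorem \ref{thm:counter} with any $\rho\in(\rho_0,2\gamma-1)$.
\end{proof}

\subsection{Convergent Heterogeneous Learning for All Discount Factors}

The counterexample uses slow step sizes of order $1/t$. We now show that regular step sizes with slower decay, such as $\beta_t^i=c_i(t+1)^{-b_i}$ with any $b_1,b_2<1$ allowed by Assumption \ref{a:scale}, rule it out when some agent explores.

\begin{theorem}\label{thm:slow}
Suppose that Assumptions \ref{a:step}--\ref{a:graph} hold and that $\tau^1+\tau^2>0$. Suppose also that, for each $i$, the sequence $t\beta_t^i$ is eventually non-decreasing and tends to infinity. Then, for every $\gamma\in[0,1)$, the value estimates have error at most
\[
\mathcal{E}=\frac{\xi}{(1-\gamma)^2\nu^2}.
\]
\end{theorem}

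If the transitions that have positive probability under every action profile already form a strongly connected graph, then $\nu$ can be chosen to depend only on $p$. The error is then $O(\tau^1+\tau^2)$. This covers the game of Theorem \ref{thm:counter}. In other games, $\nu$ may depend on the temperatures.

The proof divides each error by its own step size and sums over agents and states. The drift of this sum involves $\gamma D_k(s_{k+1})-D_k(s_k)$, which nearly telescopes along the trajectory.

\begin{proof}
For large $n\le k$, the hypothesis gives
\begin{equation}\label{eq:regular}
\frac nk\le\frac{\beta_k^i}{\beta_n^i}\le1,\qquad0\le\frac1{\beta^i_{n+1}}-\frac1{\beta_n^i}\le\frac1{n\beta_n^i}\to0.
\end{equation}
Define
\[
\Psi_k:=\sum_{i,s}\frac{e_k^i(s)}{\beta^i_{n_k(s)}},\qquad U_k:=\ub_k\Psi_k.
\]
The coefficient of each $e_k^i(s)$ in $U_k$ lies in $[0,1]$. So $U_k$ is bounded, and $U_k\le\sum_sD_k(s)+o(1)$ by Lemma \ref{lem:basic}(iii).

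Let $s=s_k$ and $t=n_k(s)$. By \eqref{eq:regular}, $\Psi_{k+1}-\Psi_k=\sum_i(g_t^i-v_t^i)+o(1)$. In particular, these increments are bounded by some $C$. Since $\tau^1+\tau^2>0$, we have $b_t=\gamma\Exp[(V_k^1+V_k^2)(s_{k+1})\mid\mathcal{F}_k]$. Hence
\begin{equation}\label{eq:drift}
\Psi_{k+1}-\Psi_k=x_t(s)+\gamma D_k(s_{k+1})-D_k(s_k)+\xi+\chi_k+o(1),
\end{equation}
where $\chi_k$ is a bounded martingale difference.

Fix $\epsilon\in(0,1)$ and consider the window of stages $l\in[k,k+L)$, where $L:=\lceil\epsilon/\ub_k\rceil=o(k)$. By Assumption \ref{a:scale}, $L$ grows at least as a power of $k$, and $1/\ua_{2k}=o(L)$. Over the window, the terms $x$ therefore sum to at most $o(L)$, by \eqref{eq:interval} applied to each state. The terms $\chi$ sum to $o(L)$ by Fact (F3). Since $D_l(s_{l+1})=D_{l+1}(s_{l+1})+o(1)$, summing \eqref{eq:drift} gives
\[
\Psi_{k+L}-\Psi_k\le-(1-\gamma)\sum_lD_l(s_l)+\xi L+o(L).
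\]
Cut the window into the pieces of Lemma \ref{lem:basic}(i), leaving $O(\log^2k)$ stages over. On each piece, $D_l$ varies by $o(1)$ and is at least $-o(1)$. Thus
\[
\sum_lD_l(s_l)\ge\nu\sum_l\sum_sD_l(s)-o(L)\ge\nu\sum_lU_l-o(L).
\]
For $k\le l\le k+L$, \eqref{eq:regular} gives $U_l=\ub_k\Psi_l+o(1)$, and so $|U_l-U_k|\le C\epsilon+o(1)$. Combining these estimates,
\[
U_{k+L}\le\big(1-\epsilon(1-\gamma)\nu\big)U_k+\epsilon\xi+C\epsilon^2+o(1).
\]
Iterating over consecutive windows and then letting $\epsilon\to0$ yields $\limsup_kU_k\le\xi/((1-\gamma)\nu)$.

At stage $k$, choose $i$ with $\beta_k^i=\ub_k$. By \eqref{eq:regular} and Lemma \ref{lem:basic}(i), each $e_k^i(s)$ has coefficient at least $\nu-o(1)$ in $U_k$. Hence $e_k^i(s)\le H+o(1)$, where $H:=\xi/((1-\gamma)\nu^2)$. In the notation of the proof of Theorem \ref{thm:main}, this gives $M\le H+\bar e$. Inequality \eqref{eq:ebar} holds for every $\gamma$, so
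\[
(1-\gamma)\bar e\le\gamma H+\xi\le H.
\]
The lower bound in \eqref{eq:error} is again Lemma \ref{lem:basic}(iii).
\end{proof}

\section{Illustrative Examples}\label{sec:ex}

\begin{itemize}
\item \textit{Scenario 1. The error bound is attained.} When $\rho=1$, Theorem \ref{thm:main} places the limit points of $v_t^i-v_*^i$ in $[-\eta^i,\eta^j]$ for every $\gamma<1$. Neither endpoint can be improved.

Take one state and $\tau^1>0$. Give agent 1 the reward $0$ for one action and $-(\tau^1+\xi^1)$ for each other action, whatever agent 2 does. Then $v_*^i=0$. By Lemma \ref{lem:basic}(ii), $\mu_t^1$ converges to the logit response to these rewards, which attains equality in \eqref{eq:soft}. By Fact (F1), $\pi_t^1$ has the same limit. Thus $g_t^1=\gamma v_t^1-\xi^1+o(1)$ and $g_t^2=\gamma v_t^2+\xi^1+o(1)$, so $v_t^1\to-\eta^1$ and $v_t^2\to\eta^1$. Exchanging the agents gives the other two endpoints.

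\item \textit{Scenario 2. Nearly equal learning rates.} In their third numerical scenario, \citet{AYYS23} use step sizes with $d=0.92^{0.96}$ and $\beta_t^1/\beta_t^2=0.96$. Their theorem applies for $\gamma$ up to about $0.46$. Lemma \ref{lem:kappa} gives $\kappa\approx1.015$, so Theorem \ref{thm:main} applies for $\gamma$ up to about $0.985$.

\item \textit{Scenario 3. Different orders of magnitude.} Let $\alpha_t^1=(t+2)^{-0.6}$ and $\alpha_t^2=(t+2)^{-0.7}$, which the earlier theorem excludes. With $\beta_t^1=\beta_t^2=1/(t+2)$, Theorem \ref{thm:main} applies for every $\gamma<1$. With $\beta_t^1=(t+2)^{-0.8}$, $\beta_t^2=(t+2)^{-0.9}$ and some exploration, Theorem \ref{thm:slow} does.
\end{itemize}

\section{Conclusion}\label{sec:conc}

For this family of dynamics, differences in the fast step sizes place no restriction on the discount factor. Differences in the slow step sizes do, and the exact worst-case threshold is $(1+\rho)/2$. The restriction disappears when some agent explores and the slow step sizes decay regularly and more slowly than $1/t$.

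Three finer questions remain open: $i)$ whether $1/\kappa$ is also the exact threshold among step sizes whose ratio converges, $ii)$ whether Theorem \ref{thm:slow} extends to two best-responding agents, and $iii)$ what the optimal upper error bound is when $\kappa>1$.

\appendix

\section{Preliminary Information}\label{app:pre}

We use three standard facts.
\begin{enumerate}
\item[(F1)] Let $y_{t+1}=(1-c_t)y_t+c_t(g_t+\omega_t)$, where $c_t\in(0,1)$, $\sum_tc_t=\infty$, $g_t$ is bounded and $\sum_tc_t\omega_t$ converges. Then all limit points of $y_t$ lie in $[\liminf g_t,\limsup g_t]$. Adding $\sum_{l\ge t}c_l\omega_l$ to both $y_t$ and $g_t$ reduces this to the case $\omega=0$, where $y_t$ is a weighted average. The series converges almost surely if $\omega_t$ is a bounded martingale difference and $\sum_tc_t^2<\infty$.

\item[(F2)] If $c_h>0$ is non-increasing, then summation by parts gives
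\[
\Big|\sum_{h=m}^n(F_{h+1}-F_h)/c_h\Big|\le2\sup_h|F_h|/c_n.
\]

\item[(F3)] For martingale differences with $|\omega_l|\le C$, the maximal Azuma--Hoeffding inequality states that
\[
\Pr\Big(\max_{n\le L}\Big|\sum_{l=m}^{m+n-1}\omega_l\Big|\ge\epsilon L\Big)\le2\exp\big(-\epsilon^2L/(2C^2)\big).
\]
Consider deterministic windows with lengths $L_h$ such that $L_h/\log h\to\infty$. By the Borel--Cantelli lemma, the largest absolute partial sum within window $h$ is almost surely $o(L_h)$.
\end{enumerate}

\section{Proofs of Lemmas \ref{lem:kappa} and \ref{lem:basic}}\label{app:lem}

\begin{proof}[Proof of Lemma \ref{lem:kappa}]
We have $\kappa\ge1$ because $\sum_lw^i_{l,t}\to1$. For the upper bound we use Le Cam's comparison of total variation with Hellinger affinity. The affinity $Y_t:=\sum_{l<t}(w^1_{l,t}w^2_{l,t})^{1/2}$ satisfies
\[
Y_{t+1}=(1-c_t)Y_t+\sqrt{\beta_t^1\beta_t^2},\qquad c_t:=1-\sqrt{(1-\beta_t^1)(1-\beta_t^2)}\sim\frac{\beta_t^1+\beta_t^2}2.
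\]
By (F1), $\liminf Y_t\ge2\sqrt\rho/(1+\rho)$. The Cauchy--Schwarz inequality gives
\[
Y_t^2\le\Big(\sum_l\max_iw^i_{l,t}\Big)\Big(\sum_l\min_iw^i_{l,t}\Big)\le\kappa_t(2-\kappa_t).
\]
Hence $(\kappa-1)^2\le1-4\rho/(1+\rho)^2$, that is, $\kappa\le2/(1+\rho)$.

Now suppose that $\beta_t^1/\beta_t^2\to\rho\in(0,1)$, and put $u_l:=\sum_{l<m<t}\beta_m^2$. Fix $R$. Uniformly over the $l$ with $u_l\le R$, we have $w^2_{l,t}\sim\beta_l^2\eu^{-u_l}$ and $w^1_{l,t}\sim\rho\beta_l^2\eu^{-\rho u_l}$. The other indices carry total weight $\eu^{-R}+\eu^{-\rho R}+o(1)$. Passing to the limit in the Riemann sums and letting $R\to\infty$ gives
\[
\kappa=\int_0^\infty\max\{\eu^{-u},\rho\eu^{-\rho u}\}\,du=1+(1-\rho)\rho^{\rho/(1-\rho)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(i) The $\ell_k$ stages contain $\lfloor\ell_k/|S|\rfloor$ consecutive groups of $|S|$ stages. By \eqref{eq:nu}, each group contains a visit to $s$ with conditional probability at least $2|S|\nu$. By (F3), the probability of fewer than $\nu\ell_k$ visits is $O(\eu^{-c\ell_k})$ for some $c>0$. This is summable in $k$, so the Borel--Cantelli lemma applies. Concatenating such windows gives $\liminf n_k(s)/k\ge\nu$.

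(ii) By (i), for large $t$ we have $t\le k_t\le2t/\nu$ and $k_{t+1}-k_t=O(\log^2t)$. Also, every state has been visited at least $\nu t/2$ times before stage $k_t$. Assumption \ref{a:scale} then gives
\[
\|Q^i_{t+1}-Q^i_t\|=O\big(\ob_{\lceil\nu t/2\rceil}\log^2t\big)=o(\ua_t).
\]
By \eqref{eq:q}, the difference $y_t:=q_t^i-Q_t^i\pi_t^j$ eventually satisfies
\[
y_{t+1}=(1-\alpha_t^i)y_t+\alpha_t^i\big(\omega_t^i+Q_t^i(\mu_t^j-a_t^j)\big)-(Q^i_{t+1}-Q^i_t)\pi^j_{t+1}.
\]
The noise is a bounded martingale difference, and it vanishes if $\tau^1=\tau^2=0$. The last term is $o(\alpha_t^i)$. So $y_t\to0$ by (F1).

(iii) We have $Q_t^i=Q_*^i+\gamma Pe^i_{k_t}-\gamma\eta^i$ and $\xi^i+\gamma\eta^i=\eta^i$. By \eqref{eq:soft}, part (ii) and \eqref{eq:shapley},
\[
g_t^i\ge\max(Q_t^i\pi_t^j)-\xi^i-o(1)\ge v_*^i(s)-\eta^i+\gamma\min_aPe^i_{k_t}(s,a)-o(1).
\]
This is the first inequality for $\tg_t^i$. Let $m:=\min_s\liminf_ke_k^i(s)$. Applying (F1) to the value update at each state gives $m\ge\gamma m$. Hence $m\ge0$, which completes the proof.
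\end{proof}

\end{document}
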